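\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{clm}[prop]{Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\oo}{\omega}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\setm}{\setminus}
\newcommand{\fin}{=_{\mathrm{fin}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\RO}{RO}

\title{Reaping and ultrafilter numbers of cofinality $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

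\begin{abstract}
V. Fischer and D. T. Soukup asked whether the reaping number $\mf r(\kappa)$ of an uncountable regular cardinal can have cofinality at most $\kappa$. We show that this can happen at a strongly inaccessible $\kappa$, and to the ultrafilter and independence numbers at the same time. Starting from a supercompact cardinal, we force $\mf r(\kappa)=\mf u(\kappa)=\mf i(\kappa)=\kappa^{+\kappa}<2^\kappa$. In fact, the common value can be any cardinal above $\kappa$ of cofinality at least $\kappa$. Thus the ZFC theorem $\cf(\mf u)>\oo$ does not generalize to inaccessible cardinals. The main tool is a lower bound for $\mf r(\kappa)$ which no ${<}\kappa$-closed forcing can destroy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an infinite regular cardinal. Diagonal arguments show that $\mf b(\kappa)$, $\mf d(\kappa)$ and $2^\kappa$ all have cofinality greater than $\kappa$, and for $\kappa=\oo$ so does the ultrafilter number. No such argument is available for the reaping number. Fischer and Soukup \cite{FS} proved that $\cf(\mf r(\kappa))\leq\kappa$ implies $\mf d(\kappa)\leq\mf r(\kappa)$ when $\kappa$ is uncountable, and they asked whether the hypothesis of this theorem can hold at all.

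We show that it can hold at a strongly inaccessible cardinal. Our main result, Theorem \ref{thm:main}, makes $\mf r(\kappa)$, $\mf u(\kappa)$ and $\mf i(\kappa)$ equal to a prescribed cardinal $\mu>\kappa$ with $\cf(\mu)\geq\kappa$. It also prescribes $2^\kappa$ and a common value for $\mf b(\kappa)$ and $\mf d(\kappa)$. The case of interest is $\cf(\mu)=\kappa$, where $\mf u(\kappa)$ behaves in a way that is impossible on $\oo$.

In Section \ref{sec:back}, we review earlier work and state the theorem. We also note that if the continuum is allowed to exceed $\kappa$, then cofinalities \emph{below} $\kappa$ are easy to obtain for $\mf r(\kappa)$. Section \ref{sec:array} contains the lower bound, which comes from a Suslin algebra sitting inside $\mc P(\kappa)/[\kappa]^{<\kappa}$. In Section \ref{sec:filter}, the same algebra gives the matching upper bound, because forcing with it makes $\kappa$ measurable. We close with some questions. In particular, we do not know if cofinalities below $\kappa$ are possible at a strongly inaccessible $\kappa$.

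\section{Small cofinalities}\label{sec:back}

\subsection*{Some background}
A set $X$ \emph{splits} $Y\in[\kappa]^\kappa$ if $Y\cap X$ and $Y\setm X$ both have size $\kappa$. Filters are proper, and a filter on $\kappa$ is \emph{uniform} if it contains the co-bounded sets. We use the following invariants.
\begin{enumerate}[(i)]
\item $\mf r(\kappa)$ is the least size of an \emph{unsplit} family, i.e., of an $F\subseteq[\kappa]^\kappa$ such that no set splits every member of $F$.
\item $\mf u(\kappa)$ is the least value of $\chi(U)$ for a uniform ultrafilter $U$ on $\kappa$, where $\chi(U)$ is the least size of a base of $U$.
\item $\mf i(\kappa)$ is the least size of a maximal independent family in $\mc P(\kappa)$. Here, independence means that every finite intersection of members and complements of other members has size $\kappa$.
\item $\mf b(\kappa)$ and $\mf d(\kappa)$ are the least sizes of an unbounded and of a cofinal subset of $\kappa^\kappa$, ordered by eventual dominance.
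\end{enumerate}
A base of a uniform ultrafilter is unsplit, and so is the family of the finite intersections associated to a maximal independent family. Hence
$$\kappa<\mf r(\kappa)\leq \mf u(\kappa),\,\mf i(\kappa)\leq 2^\kappa.$$

The consistency of $\mf u(\kappa)<2^\kappa$ at a large cardinal was obtained by Garti and Shelah \cite{GS}, building on D\v zamonja and Shelah \cite{DS}. The method was developed further by Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM}. Ben-Neria and Garti \cite{BG} forced $\mf r(\kappa)=\kappa^+<2^\kappa$ at a weakly compact cardinal from much weaker assumptions. For higher independence numbers, see \cite{EF,FM}.

The constructions for $\mf u(\kappa)$ just mentioned produce a small base for a $\kappa$-complete ultrafilter. This cannot lead to cofinality at most $\kappa$, by the well known argument for $\cf(\mf u)>\oo$ (see \cite{BS}).

\begin{obs}\label{obs:complete}
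If $\kappa\geq\oo$ is regular and $U$ is a uniform $\kappa$-complete ultrafilter on $\kappa$, then $\cf(\chi(U))>\kappa$.
\end{obs}

\begin{proof}
Otherwise, $U$ has a base which is the increasing union of families $\mc B_i$ of size ${<}\chi(U)$, for $i<\nu=\cf(\chi(U))\leq\kappa$. Recursively, let $Y_i=\bigcap_{k<i}X_k$ (so $Y_0=\kappa$), and choose $X_i\subseteq Y_i$ in $U$ which contains no $B\cap Y_i$ with $B\in\mc B_i$. Then $\bigcap_{i<\nu}X_i\notin U$. So $U$ contains the union of the sets $Y_i\setm X_i$ over all $i$ of a fixed parity. This union contains some $B\in\mc B_i$, where we may take $i$ of the other parity. Now $B\cap Y_i\subseteq X_i$, a contradiction.
\end{proof}

Raghavan and Shelah \cite{RS} found a different route to $\mf u(\kappa)<2^\kappa$. They add $\mu$ Cohen subsets to a cardinal below $\kappa$, where $\cf(\mu)<\kappa<\mu$, and generate an ultrafilter by $\mu$ sets. For the reaping number, their idea needs no large cardinals. We record this since \cite{FS} also asks about $\mf r(\aleph_1)=\aleph_\oo$.

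\begin{obs}\label{obs:cohen}
Assume GCH, let $\kappa$ be uncountable and regular, and let $\cf(\mu)<\kappa<\mu$. Adding $\mu$ Cohen reals forces $\mf r(\kappa)=\mu$.
\end{obs}

\begin{proof}
Let $G$ be generic, and let $X=\dot X^G\in[\kappa]^\kappa$. For some $\nu<\mu$, there are $\kappa$ many $\alpha$ such that a condition in $G\uhr\nu$ forces $\alpha\in\dot X$. These $\alpha$ form a subset of $X$ in $V[G\uhr\nu]$. So $\bigcup_{\nu<\mu}([\kappa]^\kappa)^{V[G\uhr\nu]}$ is an unsplit family of size $\mu$. A smaller family lies in $V[G\uhr I]$ for some $I$ of size ${<}\mu$, and $\kappa$ of the remaining coordinates give a set which splits all of its members.
\end{proof}

\subsection*{The main result}
The last argument makes $2^{<\kappa}$ larger than $\kappa$, and its pigeonhole step fails if $\cf(\mu)=\kappa$. We prove the following.

\begin{thm}\label{thm:main}
Assume GCH and let $\kappa$ be supercompact. Suppose that $\kappa<\theta\leq\mu\leq\lambda$ are cardinals, $\theta$ is regular, $\cf(\mu)\geq\kappa$ and $\cf(\lambda)>\kappa$. Then there is a forcing extension, preserving all cardinals and cofinalities $\geq\kappa$, in which $\kappa$ is strongly inaccessible and
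$$\mf b(\kappa)=\mf d(\kappa)=\theta,\qquad \mf r(\kappa)=\mf u(\kappa)=\mf i(\kappa)=\mu,\qquad 2^\kappa=\lambda.$$
\end{thm}

\begin{cor}
Relative to a supercompact cardinal, it is consistent that $\kappa$ is strongly inaccessible and $\mf r(\kappa)=\mf u(\kappa)=\mf i(\kappa)=\kappa^{+\kappa}$. In particular, all three invariants can have cofinality $\kappa$.
\end{cor}

Our proof computes one more invariant. For a strongly inaccessible $\kappa$, let $\mf r_{<\kappa}(\kappa)$ be the least size of an $F\subseteq[\kappa]^\kappa$ such that any partition of $\kappa$ into fewer than $\kappa$ pieces has a piece containing a member of $F$. Then $\mf r(\kappa)\leq\mf r_{<\kappa}(\kappa)$, and the number $\mf r_\sigma(\kappa)$ studied in \cite{FS} lies between the two. We will have $\mf r_{<\kappa}(\kappa)=\mu$ as well. For this invariant, the assumption $\cf(\mu)\geq\kappa$ is optimal. Indeed, fewer than $\kappa$ partitions of the above kind have a common refinement of the same kind, so ZFC proves $\cf(\mf r_{<\kappa}(\kappa))\geq\kappa$.

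\section{Suslin arrays and unsplit families}\label{sec:array}

In this section, $\kappa$ is strongly inaccessible and $\mu>\kappa$ is a cardinal. We write $e\fin e'$ if the functions $e,e'$ have the same domain and differ at finitely many places. If $e\in 2^u$ and $s\subseteq u$ is finite, then $e+s$ is the result of changing the values of $e$ on $s$.

\begin{dfn}\label{dfn:array}
A \emph{$(\kappa,\mu)$-Suslin array} consists of a set $T=\bigcup\{T_u:u\in[\mu]^{<\kappa}\}$ and functions $x_\alpha\in 2^\mu$ for $\alpha<\kappa$, such that
\begin{enumerate}
\item\label{coh} each $T_u$ is a single $\fin$-class in $2^u$, and $T_u=\{t\uhr u:t\in T_v\}$ whenever $u\subseteq v$,
\item\label{col} for each $u$, we have $x_\alpha\uhr u\in T_u$ for all large enough $\alpha<\kappa$,
\item\label{cc} the poset $(T,\supseteq)$ is $\kappa$-cc.
\end{enumerate}
\end{dfn}

Assume (\ref{coh}) for a moment. Then $|T_u|<\kappa$, and $T_u$ is a maximal antichain. Moreover, (\ref{cc}) is equivalent to the following statement:
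\begin{equation}\label{eq:seal}
\text{every dense open subset of $T$ contains some $T_u$.}
\end{equation}
Indeed, a maximal antichain of size ${<}\kappa$ is refined by $T_u$, where $u$ is the union of the domains of its members. Conversely, a maximal antichain refined by $T_u$ has size at most $|T_u|$.

It follows from (\ref{eq:seal}) that forcing with $T$ adds no sequences of length ${<}\kappa$. Also, each element of the Boolean completion $\RO(T)$ is the join of a subset of some $T_u$, and so
\begin{equation}\label{eq:size}
|\RO(T)|\leq\mu^{<\kappa}.
\end{equation}

\begin{lemma}\label{lm:lower}
If there is a $(\kappa,\mu)$-Suslin array, then $\mf r(\kappa)\geq\cf([\mu]^{<\kappa},\subseteq)\geq\mu$.
\end{lemma}

\begin{proof}
For $Y\in[\kappa]^\kappa$, let
$$T(Y)=\{t\in T: t\subseteq x_\alpha\text{ for $\kappa$ many }\alpha\in Y\}.$$
By (\ref{col}) and $|T_u|<\kappa$, the set $T(Y)$ meets every $T_u$. Its complement in $T$ is open, and so it is not dense by (\ref{eq:seal}). Fix $t_Y\in T$ all of whose extensions are in $T(Y)$.

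For $w\in[\mu]^{<\kappa}$, choose $e_w\in T_w$ and let
$$X_w=\{\alpha<\kappa: x_\alpha\uhr w=e_w+s\text{ for a finite $s\subseteq w$ of even size}\}.$$
Suppose that there is a $\xi\in w\setm\dom(t_Y)$. Extend $t_Y$ to some $t\in T$ with $w\subseteq\dom(t)$. Both $t$ and $t+\{\xi\}$ extend $t_Y$, so both are in $T(Y)$. Hence $X_w$ splits $Y$.

Consequently, if $F$ is unsplit then $\{\dom(t_Y):Y\in F\}$ is cofinal in $[\mu]^{<\kappa}$. A cofinal family covers $\mu$, so it has size at least $\mu$.
\end{proof}

The advantage of this bound over one that comes from Cohen subsets is its persistence.

\begin{lemma}\label{lm:pres}
A $(\kappa,\mu)$-Suslin array remains one after any ${<}\kappa$-closed forcing.
\end{lemma}

\begin{proof}
The inaccessibility of $\kappa$ and the set $[\mu]^{<\kappa}$ are unchanged, so only (\ref{cc}) needs an argument. If a condition forced $(\dot t_i)_{i<\kappa}$ to be pairwise incompatible in $T$, we could decide the $\dot t_i$ one at a time along a decreasing sequence of length $\kappa$. The decided values would form an antichain of size $\kappa$ in the ground model.
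\end{proof}

\subsection*{Adding an array}
Kunen \cite{Ku} added a $\kappa$-Suslin tree in such a way that adding the tree and then a branch through it is equivalent to a ${<}\kappa$-closed forcing. We do the same for arrays.

Consider the tuples $p=(u^p,e^p,\delta^p,(x^p_\alpha)_{\alpha<\delta^p})$, where $u^p\in[\mu]^{<\kappa}$, $\delta^p<\kappa$, and $e^p$ and all the $x^p_\alpha$ belong to $2^{u^p}$. We define two forcings, $\mb S$ and $\mb R$, on this set. Let $q\leq_{\mb S}p$ if
\begin{enumerate}[(a)]
\item $u^q\supseteq u^p$, $\delta^q\geq\delta^p$ and $e^q\uhr u^p\fin e^p$,
\item $x^q_\alpha\uhr u^p=x^p_\alpha$ for $\alpha<\delta^p$,
\item $x^q_\alpha\uhr u^p\fin e^p$ for $\delta^p\leq\alpha<\delta^q$.
\end{enumerate}
Let $q\leq_{\mb R}p$ if, in addition, $e^q\supseteq e^p$. Both relations are transitive. Changing $e^q$ at finitely many places gives a condition equivalent to $q$ in $\mb S$, so the identity is a projection from $\mb R$ onto $\mb S$.

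The forcing $\mb R$ is ${<}\kappa$-directed closed: for a lower bound of a small directed set, take the supremum of the $\delta^p$ and unions in the other coordinates. Hence $\mb S$ adds no sequences of length ${<}\kappa$. Two conditions which have the same $\delta$ and whose functions agree on $u^p\cap u^q$ are compatible, again by taking unions. So $\mb S$ is $\kappa^+$-cc by the $\Delta$-system lemma. Its size is $\mu^{<\kappa}$.

Let $g\subseteq\mb S$ be generic. We can always enlarge $u^p$, by filling in zeros, and increase $\delta^p$, by appending copies of $e^p$. So we may define $T_u$ to be the $\fin$-class of $e^p\uhr u$ for any $p\in g$ with $u\subseteq u^p$, and
$$x_\alpha=\bigcup\{x^p_\alpha:p\in g,\ \alpha<\delta^p\}\in 2^\mu.$$

\begin{lemma}\label{lm:add}
These objects form a $(\kappa,\mu)$-Suslin array in $V[g]$, and $p\mapsto(p,\check e^p)$ is a dense embedding of $\mb R$ into $\mb S*\dot T$.
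\end{lemma}

\begin{proof}
Clauses (\ref{coh}) and (\ref{col}) of Definition \ref{dfn:array} follow from (a) and (c). The given map is an order embedding by the definition of $\leq_{\mb R}$. For density, take $(p,\dot t)\in\mb S*\dot T$ and find $q\leq_{\mb S}p$ which decides $\dot t$ to be some $t$ with $\dom(t)\subseteq u^q$. Then $t\fin e^q\uhr\dom(t)$, so after a finite change of $e^q$ we have $(q,\check e^q)\leq(p,\dot t)$.

It remains to verify (\ref{eq:seal}). Suppose that $p\Vdash_{\mb S}$ ``$\dot D\subseteq\dot T$ is dense and open''.

\begin{clm}
If $r\leq_{\mb R}p$ and $s\subseteq u^r$ is finite, then there is $r'\leq_{\mb R}r$ such that $r'\Vdash_{\mb S}e^{r'}+s\in\dot D$.
\end{clm}

\begin{proof}
The condition $r$ forces $e^r+s\in\dot T$. By the density just proved, there is $q\leq_{\mb S}r$ with $e^q\supseteq e^r+s$ and $q\Vdash_{\mb S}e^q\in\dot D$. Obtain $r'$ from $q$ by replacing $e^q$ with $e^q+s$. Then $r'\leq_{\mb R}r$, and $r'$ is equivalent to $q$ in $\mb S$.
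\end{proof}

Using the claim, the closure of $\mb R$ and the openness of $\dot D$, construct a sequence $p=p_0\geq_{\mb R}p_1\geq_{\mb R}\cdots$ such that
$$p_{n+1}\Vdash_{\mb S}e^{p_{n+1}}+s\in\dot D\quad\text{for all finite }s\subseteq u^{p_n}.$$
Let $q$ be the lower bound given by unions. It forces that each element of $\dot T_{u^q}$ has the form $e^q+s$, where $s$ is a finite subset of some $u^{p_n}$. Such an element extends $e^{p_{n+1}}+s$. Hence $q\Vdash_{\mb S}\dot T_{u^q}\subseteq\dot D$.
\end{proof}

We identify a generic filter on $T$ with its union $h\in 2^\mu$. We also let
$$C_\xi=\{\alpha<\kappa:x_\alpha(\xi)=1\}\qquad(\xi<\mu).$$

\section{Filters with few generators}\label{sec:filter}

In view of Observation \ref{obs:complete}, we will not look for a $\kappa$-complete ultrafilter. A $\kappa$-complete filter with a small base and a small quotient suffices. For independent families, the argument below goes back to Kunen \cite{Ku2}.

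\begin{lemma}\label{lm:upper}
Suppose that $\kappa$ is strongly inaccessible, $\mu>\kappa$, and $\mc F$ is a uniform $\kappa$-complete filter on $\kappa$ with a base of size at most $\mu$. Suppose also that $\mc P(\kappa)/\mc F$ has size $\mu$ and contains an independent set of size $\mu$. Then $\mf u(\kappa)$, $\mf i(\kappa)$ and $\mf r_{<\kappa}(\kappa)$ are at most $\mu$.
\end{lemma}

\begin{proof}
Let $\{Z_\beta:\beta<\mu\}$ be a base of $\mc F$, and let $\mc R$ be a set of representatives for the nonzero elements of the quotient. Any $\mc F$-positive set $X$ contains some $R\cap Z_\beta$, where $R\in\mc R$ represents the class of $X$. So any ultrafilter extending $\mc F$ has a base consisting of such sets. A partition into fewer than $\kappa$ pieces has a positive piece, so the same sets witness $\mf r_{<\kappa}(\kappa)\leq\mu$.

Next, let the sets $I_{\beta,n}$, for $\beta<\mu$ and $n<\oo$, represent without repetition a maximal independent subset of the quotient. Put $J_{\beta,n}=I_{\beta,n}\cap Z_\beta$. These sets have the same classes, so they form an independent family. Let $X\subseteq\kappa$. By maximality, there is a positive set $B$, a finite intersection of sets $J_{\beta,n}$ and their complements, such that $B\cap X$ or $B\setm X$ is disjoint from some $Z_\beta$. Pick $n$ so that $J_{\beta,n}$ does not occur in $B$. Then $B\cap J_{\beta,n}$ is disjoint from $X$ or contained in $X$. Hence our family is maximal.
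\end{proof}

\subsection*{The setting}
Let $V_0$ and $\kappa,\theta,\mu,\lambda$ satisfy the assumptions of Theorem \ref{thm:main}. If $\lambda=\kappa^+$ then $V_0$ itself is as required, so assume $\lambda\geq\kappa^{++}$.

We use Laver's preparation $\mb L$ \cite{La}. This is a $\kappa$-cc poset of size $\kappa$ with the following property. For any $\mb L$-name $\dot{\mb Q}$ for a ${<}\kappa$-directed closed poset and any large enough cardinal $\nu$, there is an elementary $j:V_0\to M$ with critical point $\kappa$ such that $j(\kappa)>\nu$, ${}^\nu M\subseteq M$ and
$$j(\mb L)=\mb L*\dot{\mb Q}*\dot{\mb L}',$$
where $\dot{\mb L}'$ is forced over $M$ to be ${\leq}\nu$-closed.

Let $V=V_0[K]$ be an extension by $\mb L$. In $V$, the cardinal $\kappa$ is strongly inaccessible and GCH holds from $\kappa$ on. Let $W=V[g]$ be an extension by $\mb S$, with the array of Lemma \ref{lm:add}. Since $\mb S$ is $\kappa^+$-cc, has size $\mu$ and adds no short sequences,
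$$W\models\ \mu^{<\kappa}=\mu,\quad \lambda^\kappa=\lambda,\quad 2^\lambda=\lambda^+.$$

For a uniform $\kappa$-complete filter $\mc F$ on $\kappa$, the \emph{Mathias forcing} $\mb M(\mc F)$ consists of the pairs $(s,Z)\in 2^{<\kappa}\times\mc F$. We put $(s',Z')\leq(s,Z)$ if $s'\supseteq s$, $Z'\subseteq Z$, and every $\alpha\in\dom(s')\setm\dom(s)$ with $s'(\alpha)=1$ is in $Z$. The union of the generic stems is the characteristic function of a new set $A\in[\kappa]^\kappa$ such that $A\setm Z$ is bounded for all $Z\in\mc F$.

By a \emph{Mathias iteration}, we mean a ${<}\kappa$-support iteration $(\mb P_\rho,\mb M(\dot{\mc F}_\rho))_{\rho<\lambda^+}$ in $W$, with limit $\mb P$. We write $A_\rho$ for the set added at stage $\rho$. Let us recall the standard properties of such iterations. The conditions $p$ for which each $p(\rho)$ has the form $(\check s,\dot Z)$, with $\dot Z$ a nice name and $\Vdash\dot Z\in\dot{\mc F}_\rho$, are dense. We let $\mb P_\rho$ and $\mb P$ consist of these conditions only, and speak of the \emph{full} iteration when stems may be names. The posets $\mb P_\rho$ and $\mb P$ are ${<}\kappa$-directed closed, and they are $\kappa^+$-cc by the $\Delta$-system lemma. As $\lambda^\kappa=\lambda$, induction gives $|\mb P_\rho|\leq\lambda$ and $\mb P_\rho\subseteq H(\lambda^+)$ for $\rho<\lambda^+$.

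Supercompactness enters only through the next lemma.

\begin{lemma}\label{lm:tech}
Let $\mb P$ be a Mathias iteration, let $G\subseteq\mb P$ be generic over $W$, and let $h$ be $T$-generic over $W[G]$. In $W[G][h]$, there is a normal ultrafilter $U$ on $\kappa$ such that
\begin{enumerate}
\item\label{bits} for all $\xi<\mu$, $C_\xi\in U$ iff $h(\xi)=1$,
\item\label{tower} for all $\rho<\lambda^+$, if $\mc F_\rho\subseteq U$ then $A_\rho\in U$.
\end{enumerate}
\end{lemma}

We postpone the proof of the lemma and derive the theorem from it. As in \cite{DS,GS,BFFM}, the final model is an initial segment of a longer iteration. Here, the object that we reflect to the earlier stages is a filter whose quotient embeds into $\RO(T)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work in $W$. Since $\lambda\geq\kappa^{++}$, the set
$$S=\{\rho<\lambda^+:\cf(\rho)>\kappa\text{ and }\cf(\rho)\neq\cf(\lambda)\}$$
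is stationary. By Shelah's theorem \cite{Sh}, if $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then $\diamondsuit$ holds on every stationary subset of $\{\rho<\lambda^+:\cf(\rho)\neq\cf(\lambda)\}$. Enumerate $H(\lambda^+)$ in type $\lambda^+$, and let $H_\rho$ be the set of the first $\rho$ elements. We obtain sets $D_\rho\subseteq H_\rho$ for $\rho\in S$ such that any $E\subseteq H(\lambda^+)$ satisfies $E\cap H_\rho=D_\rho$ for stationarily many $\rho\in S$.

Define a Mathias iteration as follows. If $\rho\in S$ and $D_\rho$ is a $\mb P_\rho$-name for a uniform $\kappa$-complete filter on $\kappa$, let $\dot{\mc F}_\rho=D_\rho$. Otherwise, let $\dot{\mc F}_\rho$ name the co-bounded filter. Let $G\subseteq\mb P$ be generic over $W$, and put $G_\rho=G\cap\mb P_\rho$.

\begin{clm}\label{clm:filter}
In $W[G]$, there is a $\kappa$-complete filter $\mc F$ on $\kappa$ containing all clubs such that
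\begin{enumerate}[(a)]
\item $|\mc P(\kappa)/\mc F|=\mu$, and the sets $C_\xi$ are independent modulo $\mc F$,
\item if $\mc F_\rho\subseteq\mc F$ then $A_\rho\in\mc F$.
\end{enumerate}
\end{clm}

\begin{proof}
Take a $T$-name $\dot U\in W[G]$ for an ultrafilter as in Lemma \ref{lm:tech}. The map $X\mapsto[\![\check X\in\dot U]\!]$ is a $\kappa$-complete homomorphism from $\mc P(\kappa)$ to $\RO(T)$. Let $\mc F$ be the preimage of $1$. It contains the clubs, and (b) follows from Lemma \ref{lm:tech}(\ref{tower}).

By Lemma \ref{lm:pres}, we still have a Suslin array in $W[G]$. So (\ref{eq:size}) gives $|\mc P(\kappa)/\mc F|\leq\mu^{<\kappa}=\mu$. Every finite partial function from $\mu$ to $2$ is in $T$, so the $C_\xi$ are independent modulo $\mc F$ by Lemma \ref{lm:tech}(\ref{bits}).
\end{proof}

\begin{clm}\label{clm:reflect}
We can choose $\mc F$ so that, for some unbounded $S^*\subseteq\lambda^+$ in $W$, we have $\mc F_\rho=\mc F\cap W[G_\rho]$ for all $\rho\in S^*$.
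\end{clm}

\begin{proof}
For $\rho\leq\lambda^+$, let $\mc N_\rho$ be the set of pairs $(\dot X,p)$, where $p\in\mb P_\rho$ and $\dot X$ is a nice $\mb P_\rho$-name for a subset of $\kappa$. These sets increase, have size at most $\lambda$ for $\rho<\lambda^+$, and are continuous at points of cofinality greater than $\kappa$.

Claim \ref{clm:filter} holds for every generic filter, so there is a $\mb P$-name $\dot{\mc F}$ for a filter as in that claim. We may assume that it consists of exactly those $(\dot X,p)\in\mc N_{\lambda^+}$ for which $p\Vdash\dot X\in\dot{\mc F}$. For all $\rho\in S$ in a suitable club,
\begin{enumerate}[(i)]
\item $\mc N_{\lambda^+}\cap H_\rho=\mc N_\rho$, and
\item for each nice $\mb P_\rho$-name $\dot X$ for a subset of $\kappa$, some maximal antichain of $\mb P$ deciding ``$\dot X\in\dot{\mc F}$'' is contained in $\mb P_\rho$.
\end{enumerate}
For such $\rho$, the set $\dot{\mc F}\cap H_\rho$ is a $\mb P_\rho$-name, and $\mb P$ forces its value to be $\dot{\mc F}\cap W[\dot G_\rho]$. In particular, it names a uniform $\kappa$-complete filter of $W[\dot G_\rho]$. Let $S^*$ be the set of these $\rho$ for which $D_\rho=\dot{\mc F}\cap H_\rho$.
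\end{proof}

In $W$, choose an increasing sequence $(\rho_i)_{i<\theta}$ from $S^*\setm\lambda$, and let $\rho^*<\lambda^+$ be its supremum. We show that
$$W^*=W[G_{\rho^*}]$$
is the required model. The models $V$, $W^*$ and $W[G]$ have the same cardinals, cofinalities and bounded subsets of $\kappa$. So $\kappa$ is strongly inaccessible in $W^*$. Each of the $\lambda$ many stages below $\rho^*$ adds a new subset of $\kappa$, and counting nice names gives $2^\kappa=\lambda$.

As $\cf(\rho^*)=\theta>\kappa$, any subset of $\kappa$ in $W^*$ belongs to some $W[G_{\rho_i}]$. By Claim \ref{clm:reflect},
$$\mc F^*=\mc F\cap W^*=\bigcup_{i<\theta}\mc F_{\rho_i}$$
is an element of $W^*$, where it is a uniform $\kappa$-complete filter. Each $A_{\rho_i}$ is in $\mc F^*$ by Claim \ref{clm:filter}(b), and is almost contained in every member of $\mc F_{\rho_i}$. So
$$\{A_{\rho_i}\setm\gamma:i<\theta,\ \gamma<\kappa\}$$
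is a base of $\mc F^*$ of size at most $\mu$. The quotient by $\mc F^*$ in $W^*$ embeds into the quotient by $\mc F$ in $W[G]$. The two models have the same cardinals, so the former quotient has size at most $\mu$ in $W^*$. It contains the independent classes of the $C_\xi$. By Lemma \ref{lm:upper},
$$\mf u(\kappa),\ \mf i(\kappa),\ \mf r_{<\kappa}(\kappa)\leq\mu\quad\text{in }W^*.$$
On the other hand, $W^*$ is a ${<}\kappa$-closed extension of $W$, so $\mf r(\kappa)\geq\mu$ there by Lemmas \ref{lm:lower} and \ref{lm:pres}. Thus all four invariants equal $\mu$.

Finally, let $f_i(\alpha)=\min(A_{\rho_i}\setm(\alpha+1))$. If $f\in\kappa^\kappa\cap W[G_{\rho_i}]$, then the club of closure points of $f$ is in $\mc F_{\rho_i}$, and so $f_i$ eventually dominates $f$. Since $\theta$ is regular, any fewer than $\theta$ functions in $W^*$ are dominated by a single $f_i$. Hence $\mf b(\kappa)=\mf d(\kappa)=\theta$.
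\end{proof}

It remains to construct the ultrafilter.

\begin{proof}[Proof of Lemma \ref{lm:tech}]
Fix an $\mb S$-name $\dot{\mb P}$ for $\mb P$ which is forced to be a Mathias iteration. Since $T$ adds no sequences of length ${<}\kappa$, the poset $\mb P$ is still ${<}\kappa$-directed closed in $W[h]$. By Lemma \ref{lm:add} and the product lemma,
$$V^*=W[G][h]=V[g*h][G]$$
is a generic extension of $V$ by the ${<}\kappa$-directed closed poset $\mb Q=\mb R*\dot{\mb P}$. Take $j:V_0\to M$ as provided by the preparation, for $\mb Q$ and a large $\nu>\lambda^+$. The model $N=M[K][g*h][G]$ is closed under $\nu$-sequences in $V^*$.

We lift $j$ in three steps, by forcing over $V^*$. At each step, the poset is ${\leq}\nu$-closed in the current extension of $N$, and hence in the current extension of $V^*$. So no new $\nu$-sequences are added, and the former model remains closed under $\nu$-sequences in the latter.

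\medskip
\emph{Step 1.} Add a generic $K'$ for $\mb L'$. Then $j$ lifts to $j:V\to N[K']$.

\medskip
\emph{Step 2.} Define $m\in j(\mb R)$ by $u^m=j[\mu]$, $\delta^m=\kappa+1$ and
$$e^m(j(\xi))=x^m_\kappa(j(\xi))=h(\xi),\qquad x^m_\alpha(j(\xi))=x_\alpha(\xi)\qquad(\xi<\mu,\ \alpha<\kappa).$$
Let $p$ be in the $\mb R$-generic filter given by $g*h$. As $|u^p|<\kappa$, the condition $j(p)$ is just $p$ with each coordinate $\xi\in u^p$ renamed $j(\xi)$. We have $e^p\subseteq h$ and $x^p_\alpha\subseteq x_\alpha$ for $\alpha<\delta^p$. We also have $x_\alpha\uhr u^p\fin e^p$ for $\delta^p\leq\alpha<\kappa$. Hence $m\leq j(p)$ in $j(\mb R)$. Add a generic $g'*h'$ for $j(\mb R)$ below $m$, and lift to
$$j:W[h]\to N'=N[K'][g'*h'].$$
By the choice of $x^m_\kappa$,
\begin{equation}\label{eq:bits}
\kappa\in j(C_\xi)\iff h(\xi)=1.
\end{equation}

\medskip
\emph{Step 3.} The iteration $j(\mb P)$ is defined in $N[K'][g']$. By elementarity, this model is closed under sequences of length ${<}j(\kappa)$ in $N'$, so it contains the objects defined next.

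For $\rho<\lambda^+$, let $\dot Z^*_\rho$ be a $j(\mb P_\rho)$-name for the intersection of all $j(\dot Z)$, where $\dot Z$ ranges over the nice $\mb P_\rho$-names with $\Vdash\dot Z\in\dot{\mc F}_\rho$. There are at most $\lambda<j(\kappa)$ such names, so $\dot Z^*_\rho$ is forced to be in $j(\dot{\mc F}_\rho)$. Let $\dot s_\rho$ name the element of $2^{\kappa+1}$ which extends the characteristic function of $A_\rho$ and satisfies
\begin{equation}\label{eq:stem}
\dot s_\rho(\kappa)=1\iff\kappa\in\dot Z^*_\rho.
\end{equation}
Let $m^*$ be the condition of the full iteration corresponding to $j(\mb P)$ with support $j[\lambda^+]$ and
$$m^*(j(\rho))=(\dot s_\rho,\dot Z^*_\rho).$$

We check that $m^*\uhr j(\rho)\leq j(p\uhr\rho)$ for all $p\in G$, by induction on $\rho\leq\lambda^+$. The support of $j(p)$ is the pointwise image of the support of $p$, so only the successor step needs attention. Suppose that $p(\rho)=(\check s,\dot Z)$. Then $\dot s_\rho$ is forced to extend $s=j(s)$, and $\dot Z^*_\rho$ is forced to be a subset of $j(\dot Z)$. If $\alpha\in A_\rho\setm\dom(s)$, then some $p'\in G_\rho$ forces $\alpha\in\dot Z$. By induction, $m^*\uhr j(\rho)\leq j(p')$, so this condition forces $\alpha\in j(\dot Z)$. The only other possible new point of the stem is $\kappa$, and it is allowed by (\ref{eq:stem}). This completes the induction.

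As $j(\mb P)$ is dense in the full iteration, we can add a generic $G'\subseteq j(\mb P)$ containing a condition below $m^*$. Then $j$ lifts to $j:V^*\to N'[G']$.

\medskip
Now let
$$U=\{X\in\mc P(\kappa)\cap V^*:\kappa\in j(X)\}.$$
We have $2^\kappa\leq\lambda^+<\nu$ in $V^*$, and the three steps added no $\nu$-sequences. So $U\in V^*$, and it is a normal ultrafilter there. Clause (\ref{bits}) is (\ref{eq:bits}). If $\mc F_\rho\subseteq U$, then $\kappa\in j(Z)$ for every $Z\in\mc F_\rho$, so $\kappa$ belongs to the value of $\dot Z^*_\rho$. By (\ref{eq:stem}), we get $\kappa\in j(A_\rho)$, which proves (\ref{tower}).
\end{proof}

\section{Questions}

The bound in Lemma \ref{lm:lower} is $\cf([\mu]^{<\kappa},\subseteq)$, which exceeds $\mu$ when $\cf(\mu)<\kappa$. So Suslin arrays cannot settle the remaining case of the problem of Fischer and Soukup at inaccessible cardinals.

\begin{prob}
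Can $\mf r(\kappa)$ or $\mf u(\kappa)$ have cofinality less than $\kappa$ for a strongly inaccessible $\kappa$?
\end{prob}

In our model, $\bigcup_{\alpha<\kappa}T_\alpha$ is a $\kappa$-Suslin tree, so $\kappa$ is not weakly compact.

\begin{prob}
Is $\cf(\mf r(\kappa))=\kappa$ consistent for a weakly compact, or even a measurable, $\kappa$?
\end{prob}

\begin{prob}
What is the consistency strength of $\cf(\mf u(\kappa))=\kappa$ for a strongly inaccessible $\kappa$?
\end{prob}

At $\aleph_1$, Observation \ref{obs:cohen} gives countable cofinality but not the analogue of Theorem \ref{thm:main}.

\begin{prob}
Is $\mf r(\aleph_1)=\aleph_{\oo_1}$ consistent?
\end{prob}

\end{document}
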